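\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\PropVar}{\mathrm{PropVar}}
\newcommand*{\MF}{\mathscr{L}_\Box}
\newcommand*{\N}{\mathbf{N}}
\newcommand*{\NAmn}{\mathbf{NA}_{m,n}}
\newcommand*{\NpAmn}{\mathbf{N}^+\mathbf{A}_{m,n}}
\newcommand*{\NRAmn}{\mathbf{NRA}_{m,n}}
\newcommand*{\Amn}{\mathrm{Acc}_{m,n}}
\newcommand*{\Nec}{\text{\textsc{Nec}}}
\newcommand*{\RosR}{\text{\textsc{Ros}}_R}
\newcommand*{\Var}{\mathrm{V}}
\newcommand*{\VarAny}{\mathrm{V}^\bullet}

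\title{A short proof of uniform Lyndon interpolation for extensions of the pure logic of necessitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Sato's theorem that the logics $\NAmn$, $\NpAmn$, and $\NRAmn$
have the uniform Lyndon interpolation property (ULIP) for all $m, n \in \mathbb{N}$.
We first rewrite each formula into a provably equivalent one, respecting the polarities of variables,
in such a way that theorems become tautologies.
We then obtain the interpolant by deleting literals from a disjunctive normal form of the rewritten formula.
The proof covers the three families by one argument, and needs no sequent calculus, cut elimination, or relational semantics.
\end{abstract}

\section{Introduction}

Fitting, Marek, and Truszczy\'{n}ski \cite{FMT92} studied the modal logic $\N$,
the pure logic of necessitation, whose only nonclassical principle is the rule $\frac{\varphi}{\Box\varphi}$.
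Their motivation came from nonmonotonic reasoning;
Kurahashi \cite{Kur23} later identified $\N$ as the logic common to all provability predicates.
Kurahashi and Sato \cite{KS24} investigated the finite frame property for the extension $\NAmn$ of $\N$
by the scheme $\Box^n\varphi \to \Box^m\varphi$,
and for its further extension $\NpAmn$ by the rule $\frac{\neg\Box\varphi}{\neg\Box\Box\varphi}$.
Using the rule $\frac{\neg\varphi}{\neg\Box\varphi}$ instead gives a third logic, $\NRAmn$.

Sato \cite{Sat25} proved that all these logics have the uniform Lyndon interpolation property (ULIP) of Kurahashi \cite{Kur20}.
The situation is different over $\mathbf{K}$, where already $\mathbf{K4}$ fails to have uniform interpolation \cite{Bil07}.
Sato's proof, the only earlier one that we know of, has four parts:
a cut elimination theorem for a sequent calculus for each logic;
a pair of translations $(\sharp, \flat)$ into classical logic;
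a simulation of cut-free proofs under these translations;
and a transfer theorem, called propositionalization, which imports ULIP from classical logic.

In this paper, we prove the same theorem with a single translation.
Its clauses for $\Box$ are taken from those of $\sharp$ and $\flat$, and our contribution consists of two changes.
First, we merge the two translations, so that modus ponens is trivially preserved.
Second, where $\sharp$ and $\flat$ ask whether a subformula is provable, we ask whether its translation is a tautology,
so that the scheme $\Box^n\varphi \to \Box^m\varphi$ can be checked by looking at the definition.
An induction on Hilbert-style proofs then replaces the sequent calculi, cut elimination, and the simulation.
The transfer theorem is not needed either, since the interpolant can be read off from a normal form.

The other ingredients also have a history.
Kogure and Kurahashi \cite{KK23} used a translation that removes a modality to prove uniform interpolation for the bimodal logic $\mathbf{GR}$.
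Handling necessitation by a validity test over valuations is in the spirit of Kearns \cite{Kea81}.
Deleting literals from a disjunctive normal form is the usual way of forgetting literals in classical logic (see \cite{LLM03}).
None of the results cited here is assumed in our proof.

Section \ref{sec:prelim} fixes the definitions and recalls classical normal forms.
Section \ref{sec:translation} introduces the translation and shows that it sends theorems to tautologies.
Section \ref{sec:ulip} constructs the interpolant.

\section{Preliminaries} \label{sec:prelim}

The set $\MF$ of formulae is generated from a set $\PropVar$ of variables by $\bot$, $\land$, $\lor$, $\to$, and $\Box$.
We put $\neg\varphi = \varphi \to \bot$ and $\top = \neg\bot$, and define $\leftrightarrow$ as usual.
The empty conjunction is $\top$ and the empty disjunction is $\bot$.

An \emph{atom} is a variable or a formula of the form $\Box\alpha$.
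A \emph{valuation} assigns arbitrary truth values to the atoms, and is extended to $\MF$ by the classical truth tables.
In particular, the value of $\Box\alpha$ is independent of that of $\alpha$.
We write $\models \varphi$, and call $\varphi$ a \emph{tautology}, if every valuation makes $\varphi$ true.
Thus the tautologies are the substitution instances in $\MF$ of the theorems of classical propositional logic.

\subsection{The logics $\NAmn$, $\NpAmn$, and $\NRAmn$}

\begin{definition} \label{def:logics}
  Let $m, n \in \mathbb{N} = \{0, 1, 2, \ldots\}$, and let $R$ be one of the sets
  \[
    \emptyset, \qquad \{ \Box\gamma \mid \gamma \in \MF \}, \qquad \MF.
  \]
  The logic $L$ has as axioms all tautologies and all instances of $\Amn$: $\Box^n\beta \to \Box^m\beta$.
  Its rules are modus ponens and
  \[
    \frac{\alpha}{\Box\alpha}\ (\Nec), \qquad\qquad
    \frac{\neg\alpha}{\neg\Box\alpha}\ (\RosR, \text{ for } \alpha \in R).
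  \]
  For the three choices of $R$, in the order listed, $L$ is called $\NAmn$, $\NpAmn$, and $\NRAmn$.
\end{definition}

Each choice of $R$ is closed under substitution, so adding a substitution rule would give no new theorems.
From now on, $m$, $n$, and $R$ are arbitrary but fixed.

\subsection{Uniform Lyndon interpolation}

Throughout, a statement involving $\bullet$ is meant for both $\bullet = +$ and $\bullet = -$.

\begin{definition}
  The sets $\Var^+(\varphi)$ and $\Var^-(\varphi)$ of variables occurring positively and negatively in $\varphi$ are given by:
  \begin{itemize}
    \item $\Var^+(p) = \{p\}$, $\Var^-(p) = \emptyset$, and $\VarAny(\bot) = \emptyset$;
    \item $\VarAny(\alpha \land \beta) = \VarAny(\alpha \lor \beta) = \VarAny(\alpha) \cup \VarAny(\beta)$ and $\VarAny(\Box\alpha) = \VarAny(\alpha)$;
    \item $\Var^\pm(\alpha \to \beta) = \Var^\mp(\alpha) \cup \Var^\pm(\beta)$.
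  \end{itemize}
\end{definition}

\begin{definition}[\cite{Kur20}] \label{def:ulip}
  Let $\varphi \in \MF$, and let $P^+, P^- \subseteq \PropVar$ be finite.
  A formula $\chi$ is a \emph{post-interpolant} of $(\varphi, P^+, P^-)$ if:
  \begin{enumerate}[label=(\arabic*)]
    \item $\VarAny(\chi) \subseteq \VarAny(\varphi) \setminus P^\bullet$;
    \item $L \vdash \varphi \to \chi$;
    \item whenever $L \vdash \varphi \to \psi$ and $\Var^+(\psi) \cap P^+ = \Var^-(\psi) \cap P^- = \emptyset$,
          we have $L \vdash \chi \to \psi$.
  \end{enumerate}
  The logic $L$ has \emph{ULIP} if every such triple has a post-interpolant.
\end{definition}

\subsection{Classical normal forms}

A \emph{literal} is an atom $a$ or its negation $\neg a$; these two literals are \emph{complements} of each other.
A finite set of literals is \emph{clash-free} if it contains no literal together with its complement.
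We record that the usual normal forms respect polarities.

\begin{fact} \label{fact:nf}
  For every $\theta \in \MF$, there are finite families $\mathcal{C}$ and $\mathcal{D}$ of clash-free sets such that
  \[
    \models \theta \leftrightarrow \bigvee_{C \in \mathcal{C}} \bigwedge C,
    \qquad
    \models \theta \leftrightarrow \bigwedge_{D \in \mathcal{D}} \bigvee D,
  \]
  and $\VarAny(\ell) \subseteq \VarAny(\theta)$ for every literal $\ell$ in any of these sets.
  \begin{proof}
    We build both forms by induction on $\theta$.
    For an atom, take $\mathcal{C} = \mathcal{D} = \{\{\theta\}\}$;
    for $\bot$, take $\mathcal{C} = \emptyset$ and $\mathcal{D} = \{\emptyset\}$.
    For $\land$ and $\lor$, use distributivity, which creates no new literals.
    Treat $\alpha \to \beta$ as $\neg\alpha \lor \beta$, obtaining the forms of $\neg\alpha$ from those of $\alpha$ by De Morgan's laws.
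    This replaces each literal coming from $\alpha$ by its complement, which interchanges $\Var^+$ and $\Var^-$, as required.
    Sets that are not clash-free give false disjuncts or true conjuncts, and are discarded.
  \end{proof}
\end{fact}

\section{The translation for $\NAmn$, $\NpAmn$, and $\NRAmn$} \label{sec:translation}

In this section, we reduce provability in $L$ to truth tables.

\begin{definition} \label{def:tau}
  We define $\varphi^\tau \in \MF$ by recursion on the length of $\varphi$.
  Let $p^\tau = p$, $\bot^\tau = \bot$, and $(\alpha \circ \beta)^\tau = \alpha^\tau \circ \beta^\tau$ for $\circ \in \{\land, \lor, \to\}$.
  For a boxed formula, use the \emph{first} applicable clause of the following:
  \[
    (\Box\alpha)^\tau =
    \left\{\begin{array}{lll}
      \top & \text{if } \models \alpha^\tau, & \text{(T1)} \\[2pt]
      \bot & \text{if } \alpha \in R \text{ and } \models \neg\alpha^\tau, & \text{(T2)} \\[2pt]
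      \Box\alpha \land (\Box^m\beta)^\tau & \text{if } n > m \text{ and } \Box\alpha = \Box^n\beta, & \text{(T3)} \\[2pt]
      \Box\alpha \lor (\Box^n\beta)^\tau & \text{if } m > n \text{ and } \Box\alpha = \Box^m\beta, & \text{(T4)} \\[2pt]
      \Box\alpha & \text{otherwise.} & \text{(T5)}
    \end{array}\right.
  \]
\end{definition}

In (T3) and (T4), $\beta$ is determined by $\alpha$, and $\tau$ is applied to a formula shorter than $\Box\alpha$.
So $\tau$ is well defined.
Note that $(\neg\alpha)^\tau = \neg\alpha^\tau$, and that the conditions of (T1) and (T2) cannot both hold.

\begin{proposition} \label{prop:equiv}
  For every $\varphi \in \MF$, we have $\VarAny(\varphi^\tau) \subseteq \VarAny(\varphi)$ and $L \vdash \varphi \leftrightarrow \varphi^\tau$.
  \begin{proof}
    We use induction on the length of $\varphi$.
    Since $\tau$ fixes the variables and $\bot$ and commutes with $\land$, $\lor$, and $\to$, only the case $\varphi = \Box\alpha$ needs attention.
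    The inclusion is trivial for (T1), (T2), and (T5).
    For (T3) and (T4), it follows from the induction hypothesis, because $\VarAny(\Box^m\beta) = \VarAny(\Box^n\beta)$.
    The equivalence is trivial for (T5), and the other clauses go as follows.
    \begin{itemize}
      \item In (T1), $L \vdash \alpha$ by the induction hypothesis, so $L \vdash \Box\alpha$ by $\Nec$.
      \item In (T2), $L \vdash \neg\alpha$ by the induction hypothesis, so $L \vdash \neg\Box\alpha$ by $\RosR$.
      \item In (T3), $\varphi^\tau$ is equivalent in $L$ to $\Box^n\beta \land \Box^m\beta$ by the induction hypothesis,
            and hence to $\Box^n\beta = \varphi$ by $\Amn$.
      \item In (T4), $\varphi^\tau$ is likewise equivalent to $\Box^m\beta \lor \Box^n\beta$,
            and hence to $\Box^m\beta = \varphi$. \qedhere
    \end{itemize}
  \end{proof}
\end{proposition}

\begin{proposition} \label{prop:taut}
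  If $L \vdash \varphi$, then $\models \varphi^\tau$.
  \begin{proof}
    We use induction on a proof of $\varphi$ in $L$.
    As $\tau$ commutes with the Boolean connectives, it sends tautologies to tautologies and preserves modus ponens.
    The rules $\Nec$ and $\RosR$ are preserved by (T1) and (T2), respectively.
    It remains to show that
    \begin{equation} \label{eq:acc}
      \models (\Box^n\beta)^\tau \to (\Box^m\beta)^\tau. \tag{$*$}
    \end{equation}
    There is nothing to prove if $m = n$.

    \medskip\noindent\textbf{Case 1:} $n > m$.
    Then $(\Box^n\beta)^\tau$ is given by (T1), (T2), or (T3), and \eqref{eq:acc} is immediate for the last two.
    So assume $(\Box^n\beta)^\tau = \top$. For every $\gamma$,
    \[
      \models (\Box\gamma)^\tau \quad\text{implies}\quad \models \gamma^\tau.
    \]
    Indeed, (T4) is unavailable, and (T2), (T3), and (T5) give formulae that are false whenever the atom $\Box\gamma$ is false;
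    so a tautology can only come from (T1).
    Applying this implication $n - m$ times yields $\models (\Box^m\beta)^\tau$, and \eqref{eq:acc} follows.

    \medskip\noindent\textbf{Case 2:} $m > n$.
    Then $(\Box^m\beta)^\tau$ is given by (T1), (T2), or (T4), and \eqref{eq:acc} is immediate for (T1) and (T4).
    So assume $(\Box^m\beta)^\tau = \bot$. For every $\gamma$,
    \[
      \models \neg(\Box\gamma)^\tau \quad\text{implies}\quad \models \neg\gamma^\tau.
    \]
    Indeed, (T3) is unavailable, and (T1), (T4), and (T5) give formulae that are true whenever the atom $\Box\gamma$ is true;
    so an unsatisfiable formula can only come from (T2).
    Applying this implication $m - n$ times yields $\models \neg(\Box^n\beta)^\tau$, and \eqref{eq:acc} follows.
  \end{proof}
\end{proposition}

\begin{remark}
  In \cite[Section 5]{Sat25}, the counterparts of (T1) and (T4) belong to $\sharp$, which acts on the right side of a sequent,
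  and those of (T2) and (T3) belong to $\flat$, which acts on the left.
  A cut formula thus receives two translations that need not be equivalent, and this is why cuts have to be eliminated there.
  The form of our tests matters as well.
  Had we written $L \vdash \alpha$ in (T1), as is done for $\sharp$, Case 1 would require $\models (\Box^m\beta)^\tau$
  for a theorem $\Box^m\beta$ that need not occur earlier in the given proof, so the induction hypothesis would not apply.
\end{remark}

\section{ULIP of $\NAmn$, $\NpAmn$, and $\NRAmn$} \label{sec:ulip}

With Propositions \ref{prop:equiv} and \ref{prop:taut} at hand, the rest is classical reasoning.

\begin{theorem}[Sato \cite{Sat25}] \label{thm:ulip}
  For all $m, n \in \mathbb{N}$, each of $\NAmn$, $\NpAmn$, and $\NRAmn$ has ULIP.
  \begin{proof}
    Let $\varphi$, $P^+$, and $P^-$ be given, and let $\bigvee_{C \in \mathcal{C}} \bigwedge C$ be a normal form of $\varphi^\tau$ as in Fact \ref{fact:nf}.
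    Put
    \[
      C' = \{ \ell \in C \mid \Var^+(\ell) \cap P^+ = \Var^-(\ell) \cap P^- = \emptyset \},
      \qquad
      \chi = \bigvee_{C \in \mathcal{C}} \bigwedge C'.
    \]
    We verify the three conditions of Definition \ref{def:ulip}.

    \medskip\noindent\textbf{(1)}
    Each $\ell \in C'$ satisfies
    $\VarAny(\ell) \subseteq \VarAny(\varphi^\tau) \setminus P^\bullet \subseteq \VarAny(\varphi) \setminus P^\bullet$,
    by Fact \ref{fact:nf} and Proposition \ref{prop:equiv}.
    Hence $\VarAny(\chi) \subseteq \VarAny(\varphi) \setminus P^\bullet$.

    \medskip\noindent\textbf{(2)}
    Since $C' \subseteq C$, we have $\models \varphi^\tau \to \chi$.
    So $L \vdash \varphi \to \chi$ by Proposition \ref{prop:equiv}.

    \medskip\noindent\textbf{(3)}
    Suppose that $L \vdash \varphi \to \psi$ and $\Var^+(\psi) \cap P^+ = \Var^-(\psi) \cap P^- = \emptyset$.
    Let $\bigwedge_{D \in \mathcal{D}} \bigvee D$ be a normal form of $\psi^\tau$ as in Fact \ref{fact:nf},
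    and take any $C \in \mathcal{C}$ and $D \in \mathcal{D}$.
    Proposition \ref{prop:taut} gives $\models \varphi^\tau \to \psi^\tau$, and so $\models \bigwedge C \to \bigvee D$.
    It follows that $C$ and $D$ share a literal $\ell$:
    otherwise, both being clash-free, some valuation would make every member of $C$ true and every member of $D$ false.
    From $\ell \in D$ we get $\VarAny(\ell) \subseteq \VarAny(\psi^\tau) \subseteq \VarAny(\psi)$, so $\ell \in C'$.
    Therefore $\models \bigwedge C' \to \bigvee D$.
    As $C$ and $D$ were arbitrary, $\models \chi \to \psi^\tau$, and Proposition \ref{prop:equiv} gives $L \vdash \chi \to \psi$.
  \end{proof}
\end{theorem}

\begin{example}
  Let $L = \mathbf{NA}_{2,1}$, whose modal axiom is $\Box\beta \to \Box\Box\beta$.
  Let $\varphi = \Box p \land (\Box\Box p \to q)$ and $P^+ = P^- = \{p\}$. Then
  \[
    \varphi^\tau = \Box p \land ((\Box\Box p \lor \Box p) \to q).
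  \]
  Distributing gives the sets $\{\Box p, \neg\Box\Box p, \neg\Box p\}$ and $\{\Box p, q\}$, of which only the second is clash-free.
  Deleting $\Box p$ from it leaves the post-interpolant $q$.
\end{example}

\begin{corollary}
  The logics $\NAmn$, $\NpAmn$, and $\NRAmn$ have the uniform, Lyndon, and Craig interpolation properties.
  They are decidable, and their post-interpolants are computable.
  \begin{proof}
    Uniform interpolation is the case $P^+ = P^-$ of Theorem \ref{thm:ulip}.
    If $L \vdash \varphi \to \psi$, the choice $P^\bullet = \VarAny(\varphi) \setminus \VarAny(\psi)$ gives an interpolant $\chi$
    with $\VarAny(\chi) \subseteq \VarAny(\varphi) \cap \VarAny(\psi)$, which is a Lyndon interpolant and hence a Craig interpolant.
    Definition \ref{def:tau} involves only truth-table tests, so $\varphi^\tau$ and $\chi$ are computable.
    Finally, $L \vdash \varphi$ is equivalent to $\models \varphi^\tau$ by Propositions \ref{prop:equiv} and \ref{prop:taut}.
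  \end{proof}
\end{corollary}

\end{document}
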